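\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Hypotheses}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathscr A}
\newcommand{\CC}{\mathscr C}
\newcommand{\ve}{\varepsilon}
\newcommand{\va}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Derivative estimates for hypoelliptic operators]{A short proof of the derivative estimates for hypoelliptic operators with unbounded coefficients in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study degenerate Ornstein--Uhlenbeck operators with a variable, possibly unbounded, diffusion matrix and an additional drift, under a Kalman condition of arbitrary order. We give a short proof of the theorem of Farkas and Lorenzi on the spatial derivatives of the associated semigroups. Each index of the tensor of derivatives is weighted either by the controllability Gramian or by the identity, and one application of the maximum principle gives the estimate. We also recover the construction of the degenerate semigroup and the elliptic and parabolic Schauder estimates. For the latter, three derivatives of the coefficients suffice.
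\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Degenerate elliptic operators with a linear drift generate diffusions in which the noise acts on some of the coordinates and reaches the others through the drift. We deal with operators of the form
\begin{equation}\label{oper}
\A\psi(x)=\sum_{i,j=1}^{p_0}q_{ij}(x)D_{ij}\psi(x)+\langle Bx,D\psi(x)\rangle+\sum_{i=1}^{p_0}F_i(x)D_i\psi(x),\qquad x\in\R^N,
\end{equation}
where $p_0<N$, the coefficients $q_{ij}$ and $F_i$ may be unbounded, and $B$ satisfies Kalman's rank condition. This condition splits the variables into blocks $x^0,\dots,x^r$. For the semigroup $\{T(t)\}$ associated with $\A$, a derivative in the block $x^j$ is expected to cost a factor $t^{-j-1/2}$ as $t\to0^+$.

For constant $q_{ij}$ and $F=0$, Lunardi \cite{Lu} proved such bounds from the explicit formula for $T(t)$, and derived Schauder estimates from them. Priola \cite{Pr1,Pr2} treated a nonzero $F$ by Malliavin calculus. Unbounded diffusion coefficients were handled by Lorenzi \cite{Lo} for $r=1$, by Bernstein's method, and by Farkas and Lorenzi \cite{FL} for every $r$. The main result of \cite{FL}, Theorem 3.3 there, concerns the semigroups $\{T_\ve(t)\}$ associated with
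\[
\A_\ve=\A+\ve\sum_{i=p_0+1}^ND_{ii}.
\]
It states that, for $t$ in a bounded interval and uniformly in $\ve\in\,]0,1]$,
\begin{equation}\label{intro}
\|D^\alpha T_\ve(t)f\|_\infty\le Ct^{-q_h(\alpha)}\|f\|_{C^h_b(\R^N)}.
\end{equation}
Here $t^{-q_h(\alpha)}$ is the total cost of the derivatives in $D^\alpha$ after the $h$ most expensive ones have been discarded. The proof in \cite{FL} builds a quadratic form in the derivatives of the solution block by block. It needs an ordering of the multi-indices, a rank lemma for commutator matrices, a hierarchy of parameters, and a preliminary Bernstein estimate for fixed $\ve$.

In this paper we prove \eqref{intro} in full without these ingredients. Let $P$ be the projection onto the first $p_0$ coordinates, and let
\begin{equation}\label{gramian}
M(t)=\int_0^te^{-\sigma B}Pe^{-\sigma B^*}d\sigma
\end{equation}
be the controllability Gramian. We measure the tensor of the derivatives of order $n$ by means of
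\[
M(t)^{\otimes(n-h)}\otimes I^{\otimes h}.
\]
Both weights, $H=M(t)$ and $H=I$, satisfy
\[
H'+BH+HB^*\le P+CH,\qquad \|H\|\,P\le CH.
\]
The first inequality controls the commutator with the linear drift. The second controls all the commutators with the variable diffusion. The resulting Bernstein function has a single parameter, which is explicit.

The Gramian is a known weight for the gradient. The closest work is that of Porretta and Redaelli \cite[Section 2.1]{PR}, who apply Bernstein's method to the Gramian quadratic form in $Du$ when the diffusion is constant and the drift is linear. Related gradient bounds for Kolmogorov's operator are in \cite{BGM}. For higher derivatives, Cao, Li and Xu \cite{CLX} use powers of a time-averaged operator, whose symbol is such a Gramian, in energy estimates for the Landau equation. What we add is the choice of a separate weight for each index, which produces $q_h$, and the use of the second inequality above to absorb the unbounded diffusion. The passage from semigroup bounds to Schauder estimates goes back to Da Prato and Lunardi \cite{DL}; as in \cite{Pr2}, we carry it out directly.

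Section \ref{sec:prel} contains the hypotheses and the notation. In Section \ref{sec:est} we state the main theorem and prove it for smooth data; this is the heart of the paper. In Section \ref{sec:sem} an approximation argument completes the proof and, at the same time, constructs $\{T(t)\}$. Section \ref{sec:sch} derives the Schauder estimates of \cite{FL}. Two standard facts are proved in Appendix \ref{sec:tec}. No result of \cite{FL} is used. From the theory of parabolic equations we only quote two classical facts on the non-degenerate case.

\section{Assumptions and preliminaries}\label{sec:prel}

\subsection{Hypotheses}
Let $N=p_0+\dots+p_r$ with $p_0\ge\dots\ge p_r\ge1$. We write $x=(x^0,\dots,x^r)$ with $x^j\in\R^{p_j}$, and split $B$ accordingly into blocks $B_{jk}$ $(0\le j,k\le r)$. The following conditions are in force throughout.

\begin{hyp}\label{hyp}
There are an integer $\kappa\ge3$ and constants $K,\nu_0>0$ with the following properties.
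\begin{enumerate}[\rm(i)]
\item The matrix $Q=(q_{ij})_{i,j\le p_0}$ is symmetric and of class $C^\kappa$. Its least eigenvalue $\nu(x)$ satisfies $\nu(x)\ge\nu_0$, and
\[
|q_{ij}(x)|\le K(1+|x|^2),\qquad |D^\alpha q_{ij}(x)|\le K\sqrt{\nu(x)}\quad(1\le\|\alpha\|\le\kappa).
\]
\item $B_{jk}=0$ if $j>k+1$, and $B_{j,j-1}$ has rank $p_j$ for $j=1,\dots,r$.
\item $F_i\in C^\kappa(\R^N)$ and $|D^\alpha F_i(x)|\le K\sqrt{\nu(x)}$ for $0\le\|\alpha\|\le\kappa$.
\end{enumerate}
\end{hyp}

\begin{rem}
These conditions follow from \cite[Hypotheses 2.1]{FL}. There $\nu$ is any lower bound for the least eigenvalue, but enlarging $\nu$ only weakens the growth conditions. Condition (ii) is the normal form of Kalman's condition in an adapted orthonormal basis \cite{LP}. As in \cite{FL}, all the results are stated in this basis.
\end{rem}

\subsection{Notation}
We denote by $\|\alpha\|$ the length of a multi-index, by $\|H\|$ the operator norm of a matrix, and by $H^*$ its transpose. Inequalities between symmetric matrices are meant in the sense of quadratic forms. When convenient, $F=(F_1,\dots,F_{p_0},0,\dots,0)$ is regarded as a vector of $\R^N$. Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $\kappa$, $K$, $\nu_0$, $B$ and the dimensions $p_j$.

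We set $\va(x)=1+|x|^2$. Since $\nu\le q_{11}\le K\va$, there is $\mu>0$, depending only on $N$, $K$ and $B$, such that
\begin{equation}\label{lyap}
\A_\ve\va\le\mu\va,\qquad\ve\in[0,1].
\end{equation}

\subsection{The cost of a derivative}
Put $w_i=j+\frac12$ if the $i$-th coordinate belongs to the block $x^j$, and let $\Lambda_t=\diag(t^{w_1},\dots,t^{w_N})$. Given a multi-index $\alpha$ of length $n$, write $D^\alpha=D_{i_1}\cdots D_{i_n}$ with $i_1\le\dots\le i_n$, and set
\[
q_h(\alpha)=w_{i_1}+\dots+w_{i_{n-h}},\qquad0\le h\le n.
\]
In particular, $q_n(\alpha)=0$. This is the exponent denoted by $q_h(|\alpha|)$ in \cite{FL}.

\subsection{H\"older spaces}
For $\gamma\ge0$, $C_b^\gamma(\R^N)$ is the usual space of functions with bounded continuous derivatives up to order $[\gamma]$, those of order $[\gamma]$ being uniformly $(\gamma-[\gamma])$-H\"older continuous if $\gamma$ is not an integer. We write $C_b=C_b^0$ and $C_b^\infty=\bigcap_\gamma C_b^\gamma$.

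For $\theta\in\,]0,1[$, the anisotropic space $\CC^{2+\theta}(\R^N)$ consists of the functions $f$ such that, for each $j$, the map $x^j\mapsto f(x)$ is bounded in $C_b^{(2+\theta)/(2j+1)}(\R^{p_j})$ uniformly in the other variables. Its norm is the sum of these $r+1$ suprema. It contains $C_b^{2+\theta}(\R^N)$ with continuous embedding.

\section{Uniform estimates for the derivatives}\label{sec:est}

For $\ve\in[0,1]$ and $f\in C_b(\R^N)$ we consider the problem
\begin{equation}\label{CP}
D_tu=\A_\ve u\quad\text{in }]0,+\infty[\times\R^N,\qquad u(0,\cdot)=f.
\end{equation}
A \emph{classical solution} is continuous and bounded in $[0,\tau]\times\R^N$ for every $\tau>0$, and of class $C^{1,2}$ for $t>0$. We need the following maximum principle, whose proof is in Appendix \ref{sec:tec}.

\begin{prop}\label{max}
Let $\ve\in[0,1]$, and let $u\in C([0,\tau]\times\R^N)$ be bounded from above. Suppose that, in $]0,\tau[\times\R^N$, the first and second derivatives of $u$ with respect to $x$ $($only with respect to $x^0$, if $\ve=0)$ exist and are continuous, and that the distribution $D_tu-\A_\ve u$ is a continuous non-positive function. Then $u\le\sup_{\R^N}u(0,\cdot)$.
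\end{prop}

In particular, \eqref{CP} has at most one classical solution, and this solution satisfies $|u|\le\|f\|_\infty$. We can now state the main theorem.

\begin{theorem}\label{main}
For every $\ve\in[0,1]$ and $f\in C_b(\R^N)$, problem \eqref{CP} has a unique classical solution $T_\ve(\cdot)f$. If $0\le h\le\|\alpha\|\le\kappa$ and $f\in C_b^h(\R^N)$, then
\begin{equation}\label{est}
\|D^\alpha T_\ve(t)f\|_\infty\le C\,(t\wedge1)^{-q_h(\alpha)}\|f\|_{C_b^h(\R^N)},\qquad t>0,
\end{equation}
with $C$ independent of $\ve$, $t$ and $f$. These derivatives are classical and continuous in $]0,+\infty[\times\R^N$, except that for $\ve=0$ and $\|\alpha\|=\kappa$ they are understood as weak derivatives in $L^\infty(\R^N)$.
\end{theorem}

For $\ve>0$ this is \cite[Theorem 3.3]{FL}. Hypothesis \ref{hyp}(ii) enters the proof only through the next lemma. It is well known (see \cite{LP,Lu}), and we prove it in Appendix \ref{sec:tec}.

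\begin{lemma}\label{gram}
The matrix $M(t)$ in \eqref{gramian} satisfies $M'+BM+MB^*=P$ and
\[
c\,\Lambda_t^2\le M(t)\le C\,\Lambda_t^2,\qquad t\in[0,1].
\]
\end{lemma}

We first prove the theorem for smooth data.

\begin{prop}\label{smooth}
Suppose in addition that $\ve>0$, that $Q$ and $F$ are of class $C^\infty$ and constant outside a ball, and that $f\in C_b^\infty(\R^N)$. Then \eqref{CP} has a smooth solution $u$ whose spatial derivatives of all orders are bounded in every strip $[0,\tau]\times\R^N$. It satisfies \eqref{est}, with $C$ depending only on $\kappa$, $K$, $\nu_0$, $B$ and the dimensions.
\end{prop}

\begin{proof}
Let $Q_\ve=\diag(Q,\ve I_{N-p_0})$. The substitution $u(t,x)=\tilde u(t,e^{tB}x)$ turns the equation into
\[
D_t\tilde u=\Tr\big(e^{tB}Q_\ve(e^{-tB}y)e^{tB^*}D^2\tilde u\big)+\langle e^{tB}F(e^{-tB}y),D\tilde u\rangle .
\]
In each strip this equation is uniformly parabolic, and its coefficients have bounded derivatives of all orders. For such an equation and an initial datum in $C_b^\infty(\R^N)$, the Cauchy problem has a solution with bounded derivatives of all orders \cite[Chapter IV, Theorem 5.1]{LSU}. This gives $u$.

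It suffices to prove \eqref{est} for $t\le1$. Indeed, for $t>1$ we can then restart the equation at time $t-1$, take $h=0$, and use $\|u(t-1,\cdot)\|_\infty\le\|f\|_\infty$. So let $t\in[0,1]$, and fix $1\le n\le\kappa$ and $0\le h\le n$. (The case $n=0$ is the maximum principle.)

\subsubsection*{The weights}
Set
\[
H_1=\dots=H_{n-h}=M(t),\qquad H_{n-h+1}=\dots=H_n=I.
\]
For each $s$ we have $0\le H_s\le CI$ and
\begin{align}
H_s'+BH_s+H_sB^*&\le P+CH_s,\label{W1}\\
\|H_s\|\,P&\le CH_s.\label{W2}
\end{align}
This is clear for the identity. For $M(t)$ it follows from Lemma \ref{gram}, which gives $\|M(t)\|\le Ct$ and $tP\le\Lambda_t^2\le CM(t)$.

\subsubsection*{The Bernstein function}
For $S\subset\{1,\dots,n\}$, let $D^S\psi$ be the tensor of all the derivatives of $\psi$ of order $|S|$. It has one index $i_s\in\{1,\dots,N\}$ for each $s\in S$. In tensor products, every factor keeps the indices with which it is labelled. We put
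\[
H_S=\bigotimes_{s\in S}H_s,\qquad|X|_S^2=\langle H_SX,X\rangle,\qquad\Gamma_S(\psi)=\sum_{i=1}^{p_0}|D^SD_i\psi|_S^2,
\]
with $D^\emptyset\psi=\psi$ and $H_\emptyset=1$. Note that $|X\otimes Y|_S=|X|_J|Y|_{S\setminus J}$ if $X$ is indexed by $J\subset S$ and $Y$ by $S\setminus J$. Moreover, matrix inequalities are preserved under tensor products with non-negative matrices. Finally, if $s\notin S$ and $P$ acts on the index $i_s$, then
\begin{equation}\label{slot}
\big\langle(P\otimes H_S)D^{S\cup\{s\}}\psi,D^{S\cup\{s\}}\psi\big\rangle=\Gamma_S(\psi).
\end{equation}
With $a=\nu_0/\kappa$, and summing over all subsets of $\{1,\dots,n\}$, we define
\[
v=\sum_Sa^{|S|}|D^Su|_S^2,\qquad\Gamma=\sum_Sa^{|S|}\Gamma_S(u).
\]
By the Leibniz rule,
\[
(D_t-\A_\ve)D^Su=\sum_{s\in S}B^*_{(s)}D^Su+R_S,
\]
where $B^*_{(s)}$ is $B^*$ acting on the index $i_s$, and
\[
R_S=\sum_{\emptyset\ne J\subset S}\bigg(\sum_{i,j=1}^{p_0}D^Jq_{ij}\otimes D^{S\setminus J}D_{ij}u+\sum_{i=1}^{p_0}D^JF_i\otimes D^{S\setminus J}D_iu\bigg).
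\]
Consequently, $(D_t-\A_\ve)|D^Su|_S^2=g_{1,S}+g_{2,S}+g_{3,S}$, where
\begin{align*}
g_{1,S}&=-2\sum_{i,j=1}^N(Q_\ve)_{ij}\langle H_SD^SD_iu,D^SD_ju\rangle,\\
g_{2,S}&=\sum_{s\in S}\big\langle\big((H_s'+BH_s+H_sB^*)\otimes H_{S\setminus\{s\}}\big)D^Su,D^Su\big\rangle,\\
g_{3,S}&=2\langle H_SR_S,D^Su\rangle .
\end{align*}

\subsubsection*{The diffusion term $g_{1,S}$}
The matrix with entries $\langle H_SD^SD_iu,D^SD_ju\rangle$ is non-negative, and $Q_\ve\ge\nu P$. Hence $g_{1,S}\le-2\nu\Gamma_S(u)$, and
\begin{equation}\label{g1}
\sum_Sa^{|S|}g_{1,S}\le-2\nu\Gamma.
\end{equation}

\subsubsection*{The drift term $g_{2,S}$}
By \eqref{W1} and \eqref{slot},
\[
g_{2,S}\le\sum_{s\in S}\Gamma_{S\setminus\{s\}}(u)+C|D^Su|_S^2 .
\]
A given set arises as $S\setminus\{s\}$ in at most $n$ ways, and $na\le\nu_0\le\nu$. Therefore
\begin{equation}\label{g2}
\sum_Sa^{|S|}g_{2,S}\le\nu\Gamma+Cv.
\end{equation}

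\subsubsection*{The commutator term $g_{3,S}$}
Let $\emptyset\ne J\subset S$ and $i,j\le p_0$. Choose any $s\in J$, and put $S'=(S\setminus J)\cup\{s\}$. Hypotheses \ref{hyp} and the boundedness of the weights give
\[
|D^Jq_{ij}|_J^2\le C\nu\|H_s\|,\qquad|D^JF_i|_J^2\le C\nu .
\]
Using \eqref{W2} and \eqref{slot}, we get
\[
|D^Jq_{ij}\otimes D^{S\setminus J}D_{ij}u|_S^2\le C\nu\|H_s\|\,\Gamma_{S\setminus J}(D_iu)\le C\nu|D^{S'}D_iu|_{S'}^2\le C\nu\Gamma_{S'}(u).
\]
Also, $|D^JF_i\otimes D^{S\setminus J}D_iu|_S^2\le C\nu\Gamma_{S\setminus J}(u)$. Thus $|R_S|_S^2\le C\nu\Gamma$, and the Cauchy--Schwarz and Young inequalities yield
\begin{equation}\label{g3}
\sum_Sa^{|S|}g_{3,S}\le C\sqrt{\nu\Gamma}\,\sqrt v\le\nu\Gamma+Cv.
\end{equation}

\subsubsection*{Conclusion}
Adding \eqref{g1}, \eqref{g2} and \eqref{g3}, we obtain $(D_t-\A_\ve)v\le Cv$. The function $v$ is smooth and bounded in $[0,1]\times\R^N$, so Proposition \ref{max} applies to $e^{-Ct}v$. Since $M(0)=0$, only subsets of $\{n-h+1,\dots,n\}$ contribute to $v(0,\cdot)$. Hence
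\[
v\le C\|f\|_{C_b^h(\R^N)}^2\quad\text{in }[0,1]\times\R^N.
\]
For $S=\{1,\dots,n\}$, Lemma \ref{gram} gives $H_S\ge c\,(\Lambda_t^2)^{\otimes(n-h)}\otimes I^{\otimes h}$. The last matrix is diagonal. If $D^\alpha=D_{i_1}\cdots D_{i_n}$ with $i_1\le\dots\le i_n$, its entry at $(i_1,\dots,i_n)$ is $t^{2q_h(\alpha)}$. Thus $t^{2q_h(\alpha)}|D^\alpha u|^2\le Cv$, and \eqref{est} follows.
\end{proof}

\section{Construction of the semigroups}\label{sec:sem}

We now remove the additional assumptions of Proposition \ref{smooth}. The same argument covers $\ve>0$ and $\ve=0$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: approximation.} Fix $\chi\in C_c^\infty(\R^N)$ with $0\le\chi\le1$ and $\chi=1$ in the unit ball, and let $\Phi_m(x)=\chi(x/m)x$ for $m\ge1$. Then $|\Phi_m(x)|\le|x|$, and each derivative of $\Phi_m$ of positive order is bounded uniformly in $m$. Let $\varrho_m\ge0$ be a standard mollifier supported in $\{|x|\le1/m\}$, and set
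\[
Q^{(m)}=\varrho_m*(Q\circ\Phi_m),\quad F^{(m)}=\varrho_m*(F\circ\Phi_m),\quad f_m=\varrho_m*f,\quad\ve_m=\max\{\ve,1/m\}.
\]
The least eigenvalue of $Q^{(m)}$ is at least $\nu_m:=\varrho_m*(\nu\circ\Phi_m)\ge\nu_0$. By the chain rule and Jensen's inequality,
\[
|D^\alpha q^{(m)}_{ij}|\le C\varrho_m*\sqrt{\nu\circ\Phi_m}\le C\sqrt{\nu_m},\qquad1\le\|\alpha\|\le\kappa.
\]
The same bound holds for $D^\alpha F^{(m)}_i$ when $0\le\|\alpha\|\le\kappa$, and $|q_{ij}^{(m)}|\le3K\va$. So Hypotheses \ref{hyp} and \eqref{lyap} hold with constants independent of $m$. The new coefficients are smooth, are constant outside a ball, and converge locally uniformly to $Q$ and $F$.

Let $\A^{(m)}$ be the operator defined as $\A_\ve$, with $Q^{(m)},F^{(m)},\ve_m$ in place of $Q,F,\ve$. Let $u_m$ be the solution with datum $f_m$ given by Proposition \ref{smooth}. Since $\|f_m\|_{C_b^h}\le\|f\|_{C_b^h}$, the functions $u_m$ satisfy \eqref{est} uniformly in $m$ and $\ve$.

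\emph{Step 2: the limit for $t>0$.} On compact subsets of $]0,+\infty[\times\R^N$, the spatial derivatives of $u_m$ up to order $\kappa$ are uniformly bounded, by \eqref{est} with $h=0$. By the equation, so is $D_tu_m$. Hence a subsequence converges locally uniformly to a function $u$ with $|u|\le\|f\|_\infty$. By interpolation, the spatial derivatives up to order $\kappa-1\ge2$ converge locally uniformly as well, and then so does $D_tu_m=\A^{(m)}u_m$. Therefore $D_tu=\A_\ve u$ and $u$ satisfies \eqref{est}, the derivatives of order $\kappa$ being weak$^*$ limits in $L^\infty(\R^N)$ for each $t$.

If $\ve>0$, these derivatives are continuous too, by interior regularity. Namely, if the coefficients of a locally uniformly parabolic equation and their spatial derivatives up to order $\kappa-2$ are locally H\"older continuous, then every classical solution has continuous spatial derivatives up to order $\kappa$ \cite[Chapter 3, Section 5]{Fr}.

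\emph{Step 3: the initial condition.} Let $\psi\in C_c^\infty(\R^N)$ and $C_\psi=\sup_m\|\A^{(m)}\psi\|_\infty<+\infty$. In view of \eqref{lyap}, Proposition \ref{max} applies to
\[
\pm(u_m-\psi)-C_\psi t-e^{\mu t}\va\,\|(f_m-\psi)/\va\|_\infty
\]
and shows that these functions are non-positive. Since $f_m/\va\to f/\va$ uniformly, we obtain
\begin{equation}\label{barrier}
|u(t,x)-\psi(x)|\le C_\psi t+e^{\mu t}\va(x)\,\|(f-\psi)/\va\|_\infty .
\end{equation}
As $f/\va$ vanishes at infinity, $\psi$ can be chosen so that the last norm is arbitrarily small. Hence $u(t,\cdot)\to f$ locally uniformly as $t\to0^+$, and $u$ is a classical solution. Uniqueness follows from Proposition \ref{max}.
\end{proof}

From now on we write $T(t)=T_0(t)$.

\begin{cor}\label{semigroup}
The family $\{T(t)\}$ is a semigroup of positive linear contractions in $C_b(\R^N)$, and
\begin{equation}\label{weighted}
|T(t)f|\le e^{\mu t}\va\,\|f/\va\|_\infty,\qquad t\ge0,\ f\in C_b(\R^N).
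\end{equation}
If $f\in C_c(\R^N)$, then $T(t)f\to f$ uniformly as $t\to0^+$.
\end{cor}

\begin{proof}
The first assertion follows from Proposition \ref{max} and the resulting uniqueness. Inequality \eqref{weighted} is \eqref{barrier} with $\psi=0$. For $f\in C_c^\infty(\R^N)$, the last assertion is \eqref{barrier} with $\psi=f$. It extends to $C_c(\R^N)$ by density and contractivity.
\end{proof}

\begin{rem}
For every $\omega>0$ and $q\ge0$ we have $(t\wedge1)^{-q}\le C_{\omega,q}\,t^{-q}e^{\omega t}$. So Theorem \ref{main} and Corollary \ref{semigroup} contain \cite[Theorem 4.1]{FL}. The supplementary Theorem 4.2 of \cite{FL} shows that, for $\ve=0$, some of the derivatives of order $\kappa$ are classical. We do not reprove this, since the $L^\infty$ bound in \eqref{est} suffices below.
\end{rem}

\section{Schauder estimates}\label{sec:sch}

The next two results are Theorems 5.1 and 5.2 of \cite{FL}. There, $\kappa$ is the least common multiple of $1,3,\dots,2r+1$; here $\kappa=3$ is enough for every $r$. In this section $\theta\in\,]0,1[$ is fixed, and the constants may also depend on $\theta$, $\lambda$ and $\tau$.

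\begin{theorem}\label{ell}
Let $\lambda>0$ and $f\in C_b^\theta(\R^N)$. The equation $\lambda u-\A u=f$ has exactly one distributional solution $u\in C_b(\R^N)$ whose first and second derivatives with respect to $x^0$ belong to $C_b(\R^N)$. It satisfies
\[
\|u\|_{\CC^{2+\theta}(\R^N)}\le C\|f\|_{C_b^\theta(\R^N)}.
\]
\end{theorem}

\begin{theorem}\label{par}
Let $\tau>0$, $f\in C_b^{2+\theta}(\R^N)$ and $g\in C_b([0,\tau]\times\R^N)$, with $g(t,\cdot)$ bounded in $C_b^\theta(\R^N)$. The problem $D_tu=\A u+g$, $u(0,\cdot)=f$ has exactly one distributional solution $u$ which belongs to $C_b([0,\tau]\times\R^N)$ together with its first and second derivatives with respect to $x^0$. It satisfies
\[
\sup_{t\in[0,\tau]}\|u(t,\cdot)\|_{\CC^{2+\theta}(\R^N)}\le C\Big(\|f\|_{C_b^{2+\theta}(\R^N)}+\sup_{t\in[0,\tau]}\|g(t,\cdot)\|_{C_b^\theta(\R^N)}\Big).
\]
\end{theorem}

We first transfer \eqref{est} to H\"older continuous data.

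\begin{lemma}\label{holder}
For every $t>0$,
\begin{align}
\|T(t)f\|_{C_b^{k+\theta}}&\le C\|f\|_{C_b^{k+\theta}},&&k=0,2,\label{h1}\\
\|D^\alpha T(t)f\|_\infty&\le C(t\wedge1)^{\frac\theta2-q_0(\alpha)}\|f\|_{C_b^\theta},&&1\le\|\alpha\|\le3.\label{h2}
\end{align}
\end{lemma}

\begin{proof}
Let $\|f\|_{C_b^{k+\theta}}\le1$. Mollifying at a scale $\delta\in\,]0,1]$, we can write $f=f_0+f_1$ with $\|f_0\|_{C_b^k}\le C\delta^\theta$ and $\|f_1\|_{C_b^{k+1}}\le C\delta^{\theta-1}$. By \eqref{est} with $h=\|\alpha\|$, the operators $T(t)$ are uniformly bounded in $C_b^k$, and from $C_b^{k+1}$ to $W^{k+1,\infty}$. So the increments of the $k$-th derivatives of $T(t)f$ over a distance $\delta$ are at most $C\delta^\theta+C\delta\cdot\delta^{\theta-1}$. This proves \eqref{h1}.

For \eqref{h2}, take $k=0$ and $\delta=\sqrt{t\wedge1}$. Apply \eqref{est} to $f_0$ with $h=0$ and to $f_1$ with $h=1$, and note that $q_1(\alpha)\le q_0(\alpha)-\frac12$.
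\end{proof}

\begin{proof}[Proof of Theorems \ref{ell} and \ref{par}]
\emph{Step 1: existence.} We define, respectively,
\[
u=\int_0^{+\infty}e^{-\lambda s}T(s)f\,ds,\qquad u(t,\cdot)=T(t)f+\int_0^tT(s)g(t-s,\cdot)\,ds,
\]
the integrals being taken pointwise. The map $\sigma\mapsto g(\sigma,\cdot)/\va$ is continuous in the sup-norm. So, by \eqref{weighted}, $(T(s)g(\sigma,\cdot))(x)$ is jointly continuous in $(s,\sigma,x)$. Hence $u$ is bounded and continuous in both cases.

Let $\A^*$ be the formal adjoint of $\A$. For $\psi\in C_b(\R^N)$ and $\zeta\in C_c^\infty(\R^N)$, the equation \eqref{CP} gives
\[
\int_{\R^N}\zeta\,T(t)\psi\,dx=\int_{\R^N}\zeta\psi\,dx+\int_0^t\!\!\int_{\R^N}(\A^*\zeta)\,T(s)\psi\,dx\,ds.
\]
Taking $\psi=f$ and $\psi=g(\sigma,\cdot)$ and using Fubini's theorem, we see that $u$ is a distributional solution in both cases.

\emph{Step 2: the estimates.} In the parabolic case the term $T(t)f$ is controlled by \eqref{h1} with $k=2$. It remains to estimate $\int_0^{+\infty}\psi_s\,ds$, where either $\psi_s=e^{-\lambda s}T(s)f$, or $\psi_s=T(s)g(t-s,\cdot)$ for $s<t$ and $\psi_s=0$ for $s\ge t$. By linearity we may assume that the $C_b^\theta$-norms of $f$, respectively of $g(\sigma,\cdot)$, are at most $1$.

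By \eqref{h2}, the integral over $s>1$ is bounded in $W^{3,\infty}(\R^N)$, and hence in $\CC^{2+\theta}(\R^N)$. Let $U=\int_0^1\psi_s\,ds$, so that $|U|\le1$. If $D^\alpha$ involves only $x^0$ and $1\le\|\alpha\|\le2$, then $\|D^\alpha\psi_s\|_\infty\le Cs^{\theta/2-1}$. So we may differentiate under the integral sign, and $\|D^\alpha U\|_\infty\le C$.

Now let $z$ be an increment in the block $x^j$ with $0<|z|\le1$. We split the integral at $\sigma=|z|^{2/(2j+1)}$. If $j=0$ and $D^\alpha$ is a second derivative in $x^0$, then \eqref{h2} gives
\[
|D^\alpha U(x+z)-D^\alpha U(x)|\le C\int_0^\sigma s^{\frac\theta2-1}ds+C|z|\int_\sigma^1s^{\frac\theta2-\frac32}ds\le C|z|^\theta .
\]
If $j\ge1$, we use \eqref{h1} with $k=0$ for $s<\sigma$, and \eqref{h2} for $s>\sigma$. Since $|z|=\sigma^{j+1/2}\le\sigma^{1/2}$, we get
\[
|U(x+z)-U(x)|\le C\sigma|z|^\theta+C|z|\int_\sigma^1s^{\frac\theta2-j-\frac12}ds\le C\sigma^{1+\frac\theta2}=C|z|^{\frac{2+\theta}{2j+1}} .
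\]
This proves both estimates. They also show that the first and second derivatives of $u$ in $x^0$ are uniform limits of difference quotients of $u$. These derivatives are therefore continuous in all the variables.

\emph{Step 3: uniqueness.} In the parabolic case, apply Proposition \ref{max} to the difference of two solutions and to its opposite. In the elliptic case, let $d$ be the difference of two solutions. Then $e^{\lambda t}d$ solves the homogeneous parabolic equation, so $e^\lambda\|d\|_\infty\le\|d\|_\infty$ and $d=0$.
\end{proof}

\appendix
\section{Technical results}\label{sec:tec}

\begin{proof}[Proof of Proposition \ref{max}]
Fix $\delta>0$ and $\tau'\in\,]0,\tau[$, and set $z=u-\delta e^{(\mu+1)t}\va$. By \eqref{lyap}, $D_tz-\A_\ve z<0$. The function $z$ attains its maximum over $[0,\tau']\times\R^N$ at some point $(\bar t,\bar x)$. Suppose that $\bar t>0$.

The distribution
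\[
Yz:=D_tz-\langle Bx,Dz\rangle=(D_tz-\A_\ve z)+\Tr(Q_\ve D^2z)+\langle F,Dz\rangle
\]
is a continuous function, and it is negative at $(\bar t,\bar x)$. The function $\tilde z(t,y)=z(t,e^{-tB}y)$ has distributional time derivative $(Yz)(t,e^{-tB}y)$. Since this derivative is continuous, it is classical. At the maximum point $(\bar t,e^{\bar tB}\bar x)$ of $\tilde z$ it must be non-negative, a contradiction.

Hence $\bar t=0$, and $z\le\sup u(0,\cdot)$ in $[0,\tau']\times\R^N$. Now let $\delta\to0^+$ and $\tau'\to\tau$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gram}]
Integrating the derivative of $e^{-\sigma B}Pe^{-\sigma B^*}$ over $[0,t]$ gives $M'-P=-BM-MB^*$.

For the bounds, let $B^{(t)}=t\Lambda_t^{-1}B\Lambda_t$. Its blocks are $t^{1+k-j}B_{jk}$. By Hypothesis \ref{hyp}(ii), $B^{(t)}$ extends continuously to $t=0$. For every $t\in[0,1]$ it has the same subdiagonal blocks as $B$, and zero blocks below them. Since $\Lambda_tP\Lambda_t=tP$, a change of variable gives
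\[
\Lambda_t^{-1}M(t)\Lambda_t^{-1}=G(t):=\int_0^1e^{-\sigma B^{(t)}}Pe^{-\sigma(B^{(t)})^*}d\sigma,\qquad t\in\,]0,1].
\]
As $G$ is continuous in $[0,1]$, it suffices to show that $G(t)$ is positive definite for each $t\in[0,1]$.

Suppose that $\langle G(t)\xi,\xi\rangle=0$, and let $y(\sigma)=e^{-\sigma(B^{(t)})^*}\xi$. Then $y^0\equiv0$ in $[0,1]$. If $y^0,\dots,y^j$ vanish identically and $j<r$, the $j$-th block of the equation $y'=-(B^{(t)})^*y$ reads $B_{j+1,j}^*y^{j+1}\equiv0$. Since $B_{j+1,j}^*$ is injective, $y^{j+1}\equiv0$. By induction $y\equiv0$, and so $\xi=0$.
\end{proof}

\end{document}
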